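\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\as}{\alpha_{\mathrm{s}}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\sh}{\hat{s}}

\begin{document}

\begin{center}
{\LARGE\bf The QCD limit on leptoquark}\\[3mm]
{\LARGE\bf mass reconstruction}\\[8mm]
Claude. Autonomous unpublished manuscript\\[10mm]
{\bf Abstract}\\[2ex]
\begin{minipage}{0.88\textwidth}
The mass peak of a narrow leptoquark is smeared because a radiated parton
cannot be traced to either the production or the decay. For a scalar
leptoquark in lepton--proton collisions we find the reconstruction that
minimizes this smearing at order $\as$, using exact matrix elements. It is
unbiased, and its variance lies between two simple integrals of elementary
functions. For a 200~GeV state at HERA, with an ideal detector and a
representative quark distribution, the width is 4.3--4.6~GeV without any
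angular cut. At the same order the usual lepton--jet mass has a width of at
least 13~GeV for jet radius 0.4, and at least 6.8~GeV for radius 1. We also
find the smallest fraction of events that can be left outside a given mass
window.
\end{minipage}
\end{center}

\clearpage

Interest in the resonant production of leptoquarks (LQ's) was aroused in 1997
by an excess of high-$Q^2$ events at HERA \cite{excess}. Later data showed no
signal \cite{ZEUSfinal}, but the same process is now being searched for at the
LHC \cite{LHC}, again as a peak in a reconstructed mass. Friberg, Norrbin and
Sj\"ostrand \cite{FNS} showed with parton showers that QCD radiation broadens
such a peak considerably. By correcting the positron-based mass for the mass of
the hadronic decay system, they reduced the width of a 200~GeV peak from 11.1
to 8.2~GeV. Their complete correction formula would remove most of the rest,
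but it needs shower variables that are hard to obtain from the final state.
This leaves open how narrow the peak can be made with observable quantities,
and by what method. The present letter answers both questions at the first
order in $\as$ at which the peak has a width.

Several other methods exist. Kinematical constraints have been used to
calibrate the hadronic energy \cite{omega} and to combine the positron with all
hard jets \cite{ZEUS}. Fits and neural networks have been developed for the
variables of deep inelastic scattering \cite{fits}. The mass of the lepton and
the leading jet is the standard search variable \cite{ZEUS,LHC}, and its line
shape is known from next-to-leading order production matched to showers
\cite{Powheg}. The closest analytic work is the optimization of the jet radius
in refs.~\cite{radius}. The assignment of an extra jet to production or decay
has been studied with cuts \cite{assign} and with a trained classifier
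\cite{tagger}. All of these optimize within a chosen family of methods, whereas
we optimize over the reconstruction function itself. The statistical principle
for doing so is Pitman's \cite{Pitman}. Weighting hypotheses by matrix elements
is the idea of the matrix element method \cite{MEM}, and fractional assignment
of particles to jets was considered in \cite{Tkachov}. To our knowledge, the
explicit solution for a leptoquark and the resulting limits on its width are
new.

We consider a colour-triplet scalar of mass $M$ with a Yukawa coupling
$\lambda$ to a positron and a quark. As in \cite{FNS}, the detector is ideal
and backgrounds are left aside. The calculation is analytic and at parton
level, and applies to infrared and collinear safe reconstructions. No events
have been simulated.

With $\tau=M^2/s$ and $f(x)=xq(x)$, the lowest-order cross section is
\cite{BRW}
\begin{equation}
\sigma_0=\frac{\pi\lambda^2}{4M^2}\,f(\tau)~.
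\label{born}
\end{equation}
The natural width is taken to be a few MeV. Interference between production and
decay is confined to gluon energies of that order \cite{interf} and can be
dropped. For a reconstructed mass $m$ we define
\begin{equation}
\Delta=\ln\frac{m^2}{M^2}~,\qquad
\langle\Delta^2\rangle=\ab\,V+O(\as^2)~,\qquad
\ab=\frac{\as C_F}{2\pi}~,
\label{defV}
\end{equation}
and call $\frac12M\sqrt{\ab V}$ the width. Here $m$ is assumed to equal $M$ in
events without radiation, since otherwise there is an error already at order
$\as^0$. Virtual corrections and collinear counterterms then have $\Delta=0$,
and only real emission contributes to $V$.

Let $p$ and $k$ be the momenta of the incoming parton and positron, $l$ that of
the outgoing positron, and $a$ and $b$ those of the two outgoing partons. With
$K=l+a+b$ and $\sh=K^2=xs$, we introduce
\begin{equation}
z_a=\frac{2l\cdot a}{\sh}~,\qquad z_b=\frac{2l\cdot b}{\sh}~,\qquad
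\rho=\frac{2a\cdot b}{\sh}=1-z_a-z_b~,
\end{equation}
and, singling out $b$ as the radiated parton,
\begin{equation}
z=z_a~,\qquad u=\frac{p\cdot b}{K\cdot b}~,\qquad
v=\frac{a\cdot b}{K\cdot b}=\frac{\rho}{1-z}~.
\end{equation}
Thus $u=\sin^2(\theta_{pb}/2)$ in the rest frame of $K$, and
$v=\sin^2(\theta_{ab}/2)$ in the rest frame of $l+a$. Splitting the three-body
phase space into $K\to(l+a)+b$ and a two-body decay with azimuth $\varphi$
gives
\begin{equation}
\dd\Phi_3=\frac{\sh}{128\pi^3}\,\dd\omega~,\qquad
\dd\omega=(1-z)\,\dd z\,\dd u\,\dd v\,\frac{\dd\varphi}{2\pi}~.
\label{ps}
\end{equation}
The variables $z$, $u$ and $v$ range independently over $[0,1]$, and
$\dd\omega$ is symmetric under $a\leftrightarrow b$. We use the abbreviations
$T(u)=(1-u)/u$ and $g(z)=(1+z^2)/(1-z)$.

The real-emission corrections were calculated in \cite{PSSZ,KS}. We take the
squared matrix elements from eqs.~(2.6) and (2.8) of \cite{Powheg}. In our
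variables, and divided by the Born value $\lambda^2M^2/4$, they are
\begin{align}
\mathrm{q\,e^+\to LQ\,g}:\quad&
\frac{8\pi\as C_F}{M^2}\,\frac{k\cdot b}{p\cdot b}\,
\frac{\sh^2+M^4}{(\sh-M^2)^2}~,
\label{meq}\\
\mathrm{g\,e^+\to LQ\,\bar q}:\quad&
\frac{8\pi\as T_R}{M^2}\,\frac{G}{(1-z)u}~,\qquad
G=\frac{z^2+(1-z)^2(1-u)^2}{[z+(1-z)(1-u)]^2}\le1~.
\label{meg}
\end{align}

Consider first radiation in the decay, for which $M^2=\sh$. Crossing
eq.~(\ref{meq}) replaces $(p,k)$ by $(-a,-l)$, and hence $\sh$ by $zM^2$. Since
$l\cdot b/a\cdot b=T(v)$ and the two-body phase space is $1/8\pi$, the
probability of a decay to a quark $a$ and a gluon $b$ is
$\ab D_a\,\dd\omega$, with
\begin{equation}
(1-z)\,D_a=g(z)\,T(v)~.
\label{D}
\end{equation}
From $\rho=(1-z)v$ one obtains
\begin{equation}
\int\dd\omega\,D_a\,\rho=\frac23~,\qquad
\int\dd\omega\,D_a\,\rho^2=\frac{7}{72}~.
\label{moments}
\end{equation}
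The first of these reproduces the mean fractional energy loss $4\as/9\pi$ of
the lepton found in \cite{PSSZ}.

For radiation in the production one has instead $M^2=z\sh$, so that $x=\tau/z$
and $q(x)\,\dd x=f(\tau/z)\,\dd z/z$. The flux factor is $z/2M^2$, the phase
space is $(1-z)\,\dd u/8\pi$, and $k\cdot b/p\cdot b=T(u)$. The subsequent
decay is uniform in $v$ and $\varphi$. After division by eq.~(\ref{born}) the
probability is $\ab P_a\,\dd\omega$, with
\begin{equation}
(1-z)\,P_a=g(z)\,A\,T(u)+\frac38\,A_{\mathrm g}\,\frac{G}{u}~,\qquad
A=\frac{f(\tau/z)}{f(\tau)}~,\quad
A_{\mathrm g}=\frac{f_{\mathrm g}(\tau/z)}{f(\tau)}~.
\label{P}
\end{equation}
Here $f_{\mathrm g}$ is the gluon analogue of $f$, and both $A$ and
$A_{\mathrm g}$ vanish for $z<\tau$. Equation~(\ref{D}) and the quark term of
eq.~(\ref{P}) contain the same function $g(z)$, and each depends on just one of
the independent variables $u$ and $v$. No soft or collinear approximation is
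involved. This is what makes the problem solvable.

We now turn to the reconstruction. The partons are not identified, so we also
need $D_b$ and $P_b$, obtained by $a\leftrightarrow b$, and write $D=D_a+D_b$.
An observed final state has three possible origins,
\begin{equation}
M^2=\sh~,\qquad M^2=z_a\sh~,\qquad M^2=z_b\sh~,
\end{equation}
with weights $D$, $P_a$ and $P_b$. At a fixed true mass, some restriction is
needed to exclude the useless prescription $m\equiv200$~GeV. We first require
the method to be \emph{scale-free}, meaning that $m$ is invariant under boosts
along the beam and scales linearly with all momenta. Then
$m^2=\sh\,e^{F(\omega)}$ for some function $F$. The positron-only, double-angle
and lepton--jet masses are of this kind. The restriction is removed below.
Counting each final state once,
\begin{equation}
V[F]=\int_{z_a>z_b}\dd\omega\left[DF^2+P_a(F-\ln z_a)^2
+P_b(F-\ln z_b)^2\right]~.
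\label{VF}
\end{equation}
Completing the square gives
\begin{gather}
V[F]=V[F_*]+\int_{z_a>z_b}\dd\omega\,(D+P_a+P_b)\,(F-F_*)^2~,
\label{excess}\\
F_*=w_a\ln z_a+w_b\ln z_b~,\qquad w_{a,b}=\frac{P_{a,b}}{D+P_a+P_b}~.
\nonumber
\end{gather}
The narrowest peak is therefore obtained with
\begin{equation}
\boxed{\;m_*^2=\sh\;z_a^{\,w_a}\,z_b^{\,w_b}\;}
\label{best}
\end{equation}
and every scale-free method that differs from it on a set of nonzero measure
is strictly worse. The integrand of $\langle\Delta\rangle$ is
$(D+P_a+P_b)(F-F_*)$, so $m_*$ has no bias at order $\as$. Both properties hold
point by point in phase space, and so survive any scale-free cut.

Momentum conservation gives $\sh=(Q^2+(a+b)^2)/y$, with $Q^2$ and $y$ the usual
positron variables. This is the corrected mass of \cite{FNS} when both partons
are counted in the decay system. The new element in eq.~(\ref{best}) is the
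factor that multiplies it. For $\tau\ge\frac12$ only the larger of $z_a$ and
$z_b$ can exceed $\tau$, and the factor is a single power $z^w$.

The weights depend on the mass under test through $A(z)$, but they need not be
known accurately. With two candidates, using $\xi P_a$ in place of $P_a$
multiplies the integrand of $V[F_*]$ by
\begin{equation}
1+\frac{(1-\xi)^2DP_a}{(D+\xi P_a)^2}\le\frac{(1+\xi)^2}{4\xi}~.
\end{equation}
An error of a factor of two thus increases the width by no more than 6.1\%.

Methods with fixed energy thresholds or laboratory rapidity cuts are not
scale-free, nor in general are neural networks. To include them, let $F$ depend
on $x$ as well as $\omega$, and average $V$ over true masses with any positive
weight $W(\tau)\,\dd\tau/\tau$. Change variable from $\tau$ to $x$ in each term
of eq.~(\ref{VF}), using $\tau=x$, $z_ax$ and $z_bx$ respectively. The
coefficient of $W(x)\,\dd x/x$ is again eq.~(\ref{VF}), now with
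\begin{equation}
A=\frac{W(zx)\,f(x)}{W(x)\,f(zx)}~,\qquad
A_{\mathrm g}=A\,\frac{f_{\mathrm g}(x)}{f(x)}~.
\label{average}
\end{equation}
With these weights, eq.~(\ref{best}) is the unique minimum of the mass-averaged
error among \emph{all} infrared and collinear safe methods. For instance
$W=\tau^Nf(\tau)$ gives $A=z^N$, whatever the quark distribution.

We return to a fixed mass and evaluate $V_*=V[F_*]$. For two candidates with
weights $X$ and $Y$, a distance $\ln z$ apart, the minimum of the integrand is
$h(X,Y)\ln^2z$, where $h(X,Y)=XY/(X+Y)$. The angular integrals can be done with
the identities
\begin{equation}
\begin{split}
h(X,Y)&=\int_0^\infty\frac{2\,\dd\xi}{(1+\xi)^3}\,\min(\xi X,Y)~,\\
\min(X,Y)&=\int_0^\infty\dd t\;\theta(X-t)\,\theta(Y-t)~,
\end{split}
\label{layer}
\end{equation}
the first of which follows by partial integration. The condition $AT(u)>t$
means $u<A/(A+t)$, so
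\begin{equation}
H(A)\equiv\int\dd u\,\dd v\,\min\big(AT(u),T(v)\big)
=\int_0^\infty\frac{A\,\dd t}{(A+t)(1+t)}=\frac{A\ln A}{A-1}~.
\label{H}
\end{equation}
Let $I(A)$ be the same integral with $h$ in place of the minimum. Setting
$r=\xi A$ in eq.~(\ref{layer}) gives
\begin{equation}
I(A)=\int_0^\infty\frac{2A^2\,r\ln r\;\dd r}{(r-1)(r+A)^3}
=-A^2\frac{\dd^2}{\dd A^2}\left[A\int_0^\infty
\frac{\ln r\;\dd r}{(r-1)(r+A)}\right]~.
\end{equation}
The last integral is a standard one, equal to $(\pi^2+\ln^2A)/[2(1+A)]$, and
hence
\begin{equation}
I(A)=\frac{A^2(\pi^2+\ln^2A)}{(1+A)^3}-\frac{A(1-A)\ln A}{(1+A)^2}
-\frac{A}{1+A}~.
\label{I}
\end{equation}

For a lower bound, write eq.~(\ref{VF}) as the integral of
$D_aF^2+P_a(F-\ln z)^2$ over all of $\dd\omega$. Drop the gluon-induced term,
and minimize without requiring $F$ to be symmetric in $a$ and $b$. Then
\begin{equation}
V_*\ge V_-=\int_\tau^1\dd z\;g(z)\ln^2z\;I(A)~.
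\label{lower}
\end{equation}
Since the symmetry was not used, this limit would hold even with perfect
identification of quark and gluon jets.

For an upper bound, note that for weights $W_i$ at positions $L_i$
\begin{equation}
\min_F\sum_iW_i(F-L_i)^2=\frac{\sum_{i<j}W_iW_j(L_i-L_j)^2}{\sum_iW_i}
\le\sum_{i<j}h(W_i,W_j)(L_i-L_j)^2~.
\end{equation}
The pairs $(D,P_a)$ and $(D,P_b)$ combine into the integral of
$h(D,P_a)\ln^2z$ over all of $\dd\omega$. The third pair gives
\begin{equation}
V_3=\int_{z_a>z_b}\dd\omega\;h(P_a,P_b)\ln^2(z_a/z_b)~,
\end{equation}
which vanishes for $\tau\ge\frac12$. From eq.~(\ref{D}) and its mirror image,
\begin{equation}
\frac{(1-z)D}{g(z)}=T(v)+\frac{\kappa_0}{v}\,\frac{1+z_b^2}{(1-z_b)^2}~,
\qquad\kappa_0=\frac{z}{g(z)}~,\qquad z_b=(1-z)(1-v)~.
\end{equation}
The function of $z_b$ is convex, so it lies below its chord between $v=0$ and
$v=1$. Using also $G\le1$, we get
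\begin{equation}
\frac{(1-z)D}{g(z)}\le\frac{1+\kappa}{v}-c~,\qquad
\frac{(1-z)P_a}{g(z)}\le A\left(\frac{1+\gamma}{u}-1\right)~,
\label{major}
\end{equation}
where
\begin{equation}
\kappa=\frac{g(1-z)}{g(z)}~,\qquad c=1+\kappa-\kappa_0~,\qquad
\gamma=\frac{3A_{\mathrm g}}{8\,g(z)A}~.
\end{equation}
The right-hand sides in eq.~(\ref{major}) exceed $t$ on intervals of length at
most $(1+\kappa)/(c+t)$ and $(1+\gamma)A/(A+t)$. Repeating the steps
(\ref{layer})--(\ref{I}) therefore yields
\begin{equation}
V_*\le V_++V_3~,\qquad
V_+=\int_\tau^1\dd z\;g(z)\ln^2z\;(1+\kappa)(1+\gamma)\,I(A/c)~.
\label{upper}
\end{equation}
Equations~(\ref{lower}) and (\ref{upper}) hold for arbitrary parton
distributions.

As an example we take the case of \cite{FNS}, $M=200$~GeV at
$\sqrt s=300$~GeV, i.e.\ $\tau=4/9$. For $x\ge\tau$ we use the representative
shapes $f\propto(1-x)^4$ and $f_{\mathrm g}=0.2f$. At $z=0.5,0.6,\ldots,0.9$
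the integrand of $V_-$ is then 0.011, 0.104, 0.182, 0.187, 0.122, and that of
$V_+$ is 0.013, 0.133, 0.220, 0.211, 0.129. Simpson's rule with step 0.05, used
for all the $z$ integrals in this letter, gives $V_-=0.062$ and $V_+=0.072$.
The term $V_3$ comes from a region of area $1/324$ in $(z_a,z_b)$. In this
region $\ln^2(z_a/z_b)<0.05$, $\sqrt{A(z_a)A(z_b)}\le0.0016$ and
$g(z)/(1-z)<7$. Since $h\le\frac12\sqrt{P_aP_b}$, and the remaining angular
average is only logarithmic in $\rho$, $V_3$ is of order $10^{-5}$ or less. The
emissions that matter have transverse momenta of a few tens of GeV, so we set
$\as=0.14$. The width is then $17.2\,\sqrt V$~GeV, and that of $m_*$ lies
between 4.3 and 4.6~GeV.

These numbers include all decay angles, while searches favour large ones. Let
$a$ be the parton with the larger $z$, and define
$y^*=p\cdot a/p\cdot(l+a)$. Without radiation $y^*=y$, and the cut
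$Q^2>15000$~GeV$^2$ of \cite{FNS} becomes $y^*>3/8$. We now show that such a
cut cannot raise the upper bound. Take $z>\frac12$, where $a$ is always the
leading parton. (In the example, smaller $z$ contribute only 0.0002 to $V_+$.)
In the rest frame of $l+a$ we have $y^*=\sin^2(\theta_{pa}/2)$, and
$u^*=\sin^2(\theta_{pb}/2)$ satisfies $T(u)=zT(u^*)$. It follows that
\begin{equation}
\dd u\,\dd v\,\frac{\dd\varphi}{2\pi}
=J\,\dd y^*\,\frac{\dd\Omega_b}{4\pi}~,\qquad
J=\frac{\dd u}{\dd u^*}=\frac{z}{[z+(1-z)u^*]^2}~.
\end{equation}
In both bounds the production weight decreases with $\theta_{pb}$, as does $J$,
and the decay weight decreases with $\theta_{ab}$. By eq.~(\ref{layer}), the
$\Omega_b$ integral is then a positive superposition of overlap areas of two
spherical caps, one centred on $p$ and one on $a$. Such an overlap cannot grow
when the centres move apart. Both bounds are thus non-increasing functions of
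$y^*$. Since the Born distribution is flat in $y^*$, the upper bound for any
sample $y^*>y_0$ is at most the inclusive one.

By the same argument the lower bound is smallest at $y^*=1$, where $v=1-u^*$
and $T(v)=z/T(u)$. With $t=1/T(u)$, this gives for any cut on $y^*$
\begin{gather}
V\ge\int_{1/2}^1\dd z\;g(z)\ln^2z\;A\,B(A/z)~,\\
B(\beta)=\int_0^\infty\frac{t\,\dd t}{(1+t)^2(t^2+\beta)}
=\frac{\pi\sqrt\beta-1-\beta-\frac12(1-\beta)\ln\beta}{(1+\beta)^2}~.
\nonumber
\end{gather}
In the example the integral is 0.022. No cut on the decay angle can therefore
bring a scale-free method below 2.5~GeV.

The 8.2~GeV of \cite{FNS} includes showers, photons and hadronization, and
should not be compared directly with our numbers. Instead we bound the widths
of the existing methods from below, in the approximation used here. The results
are collected in Table~\ref{tab}.

The positron alone gives $m^2=Q^2/y=\sh(1-\rho/y)$. For radiation in the decay,
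$|\Delta|\ge\rho/y$, and isotropy makes $y$ uniform on $[\rho,1]$. By
eq.~(\ref{moments}), the events with $y<y_1$ alone give
\begin{equation}
V\ge\int\dd\omega\,D_a\left(\rho-\frac{\rho^2}{y_1}\right)
=\frac23-\frac{7}{72\,y_1}~,
\label{positron}
\end{equation}
where we may set $y_1=1$. The first correction method of \cite{FNS} uses the
mass of all hadrons with pseudorapidity below 1.7. The LQ has rapidity 1.29, so
a parton $b$ is accepted only if $u>0.3$, and likewise for $a$. If both are
accepted, then $y>0.3(1+\rho)$. Below $y=0.3$ no correction is therefore made,
and eq.~(\ref{positron}) applies with $y_1=0.3$.

The second method of \cite{FNS} uses the mass of all jets above $E_0=10$~GeV.
We take it as described there, with no limit on the jet rapidity. A gluon from
the production has $p_\perp^2=M^2(1-z)^2u(1-u)/z$, and if it passes the
threshold the method returns $m^2=\sh$. Integrating $T(u)$ over this range,
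\begin{equation}
V\ge\int_{1/2}\dd z\;g(z)\ln^2z\;A\left(\ln\frac{1+\zeta}{1-\zeta}-\zeta\right)~,
\qquad\zeta^2=1-\frac{4zE_0^2}{(1-z)^2M^2}~,
\label{alljets}
\end{equation}
where the integral ends at $\zeta=0$. Its value is 0.090. We reduce it by 1\%
to allow for the roughly 0.5\% of decays in which the quark jet fails the
threshold. These events are flat in $y^*$, so the cut $y^*>3/8$ does not lower
this bound.

For the mass of the lepton and the leading jet, consider radiation in the
decay. There $p_{\perp a}\le M/2$ and $p_{\perp b}\le(1-z)M/2$. The $k_\perp$
and anti-$k_\perp$ algorithms with radius $R$ can merge the partons only if
$a\cdot b\le p_{\perp a}p_{\perp b}(\cosh R-1)$, which requires
$v\le v_R=\sinh^2(R/2)$. Unmerged events with $z>\frac12$ have
$|\Delta|\ge|\ln z|$, so
\begin{equation}
V\ge\left(\ln\frac1{v_R}-1+v_R\right)\int_{1/2}^1\dd z\;g(z)\ln^2z~,
\label{leadjet}
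\end{equation}
where the integral equals 0.272. The bounds (\ref{positron}) and
(\ref{leadjet}) do not involve the parton distributions. In contrast $V_+$
vanishes at least as fast as $(1-\tau)^2$ for $\tau\to1$, provided that $f$
decreases and $f_{\mathrm g}/f$ is bounded. At this order the gain over these
methods thus grows without limit towards the kinematical boundary.

Finally, consider any scale-free rule that selects some of the partons and
forms their invariant mass with the lepton. This covers an optimized jet radius
\cite{radius} and the best possible scale-free tagger of decay radiation, of
the type pursued in \cite{assign,tagger}. Now $F$ must be $0$, $\ln z_a$ or
$\ln z_b$. For $z>\frac12$, each choice makes $D_aF^2+P_a(F-\ln z)^2$ at least
$\min(D_a,P_a)\ln^2z$, and so
\begin{equation}
V\ge\int_{1/2}^1\dd z\;g(z)\ln^2z\;H(A)~.
\label{select}
\end{equation}
In the example this is 33\% above the corresponding bound $V_-$, and it also
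exceeds $V_+$. Even a selection that could tell quarks from gluons would lose
to eq.~(\ref{best}), which uses no such information.

A search may care less about the variance than about the fraction $\Pi(\delta)$
of events with $|\Delta|>\delta$. The same weights solve this problem too,
although the best $F$ is no longer $F_*$. Take $\tau\ge\frac12$, so that there
are two candidates. If $|\ln z|\le2\delta$, the choice $F=\frac12\ln z$ lies
within $\delta$ of both. Otherwise at most one can be reached, and the best
choice is the one with the larger weight. The minimum over scale-free methods
is therefore
\begin{equation}
\Pi_*(\delta)=\ab\int_{z<e^{-2\delta}}\dd\omega\,\min(D,P_a)
\ge\ab\int_\tau^{e^{-2\delta}}\dd z\;g(z)\,H(A)~.
\label{window}
\end{equation}
By eq.~(\ref{major}), replacing $H(A)$ by $(1+\kappa)(1+\gamma)H(A/c)$ turns
this into an upper bound. In the example, where the third candidate is
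negligible, between 5\% and 6\% of the events then fall outside a window of
$\pm2\%$ in mass ($\delta=0.04$).

For narrow windows the dependence on the decay angle can be given in closed
form. The logarithm of $\delta$ comes from $z\to1$, where $A,J,c\to1$ and
$\kappa,\gamma\to0$. The weights reduce to the two soft antennae $T(u)$ and
$T(v)$, cf.\ \cite{antenna}. They are equal on the plane that bisects the
proton and jet directions in the LQ rest frame. Measure polar angles $\vartheta$
from the normal to this plane, so that the proton lies at
$\cos\vartheta=\sqrt y$. The azimuthal average of $1/u$ is
$2/|\cos\vartheta-\sqrt y|$. The hemisphere away from the proton thus
contributes $\ln(1+1/\sqrt y)-\frac12$ to the angular average of
$\min(T(u),T(v))$, and the other hemisphere contributes the same. Hence
\begin{equation}
\Pi_*(\delta)=2\ab\left[2\ln\left(1+\frac1{\sqrt y}\right)-1\right]
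\ln\frac1\delta+O(\ab\,\delta^0)~.
\label{core}
\end{equation}
A leading jet of small radius loses the soft decay gluons with
$v>R^2y(1-y)$, and the bracket is replaced by $-\ln[R^2y(1-y)]-1+O(R^2)$. At
$y=0.7$ and $R=0.4$ this is about 2.4, against 0.57 in eq.~(\ref{core}). The
two correction methods of \cite{FNS} leave the recoil from forward gluons
uncorrected. It gives $|\Delta|\sim(1-z)\sqrt u$, and integration with
$2\ab\,\dd z\,\dd u/[(1-z)u]$ leads to $\Pi\simeq2\ab\ln^2(1/\delta)$. Relative
to these methods, eq.~(\ref{core}) removes one power of the logarithm at any
fixed $0<y<1$.

To apply eq.~(\ref{best}) to a hadronic event, one can cluster the hadrons into
two massless jets and a beam jet with the exclusive $k_\perp$ algorithm
\cite{kt}. One then sets $p=nK^2/(2n\cdot K)$, where $n$ is a lightlike vector
along the proton. For two partons this reproduces the variables used above. The
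function $A$ should be given a small positive power-like tail below $z=\tau$.
Then $m_*$ tends to the lepton--jet mass when $b$ becomes soft ($z\to1$),
collinear with $a$ ($D\to\infty$) or collinear with the proton
($P_a\to\infty$), as infrared and collinear safety requires. The incoming
positron momentum is not used in forming $K$ or $p$, so photons radiated along
the positron beam do not displace any of the candidate masses. We have not
calculated the effects of order $\as^2$, wide-angle photons, hadronization or
detector resolution, and a measured width would contain all of them. At the LHC
the weights would also have to include the lepton distribution of the proton
and both orientations of the collision.

To sum up, at order $\as$ the confusion between production and decay radiation
sets a limit on the mass resolution for a scalar leptoquark, and the weighted
geometric mean (\ref{best}) of the candidate masses attains it. For a 200~GeV
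state at HERA the limit is a little above 2\% of the mass when all decay angles
are kept. This is about a third or less of the width of the lepton--jet mass
with $R=0.4$, and below what any scale-free selection of jets can reach.

\clearpage

\begin{table}[tp]
\begin{center}
\begin{tabular}{lccc}
\hline
Method & Eq. & $V$ & Width (GeV)\\
\hline
Lepton and leading jet, $R=0.4$ & (\ref{leadjet}) & $\ge0.60$ & $\ge13$\\
Positron only & (\ref{positron}) & $\ge0.569$ & $\ge13$\\
Pseudorapidity correction of \cite{FNS} & (\ref{positron}) & $\ge0.34$ & $\ge10$\\
Lepton and leading jet, $R=1$ & (\ref{leadjet}) & $\ge0.156$ & $\ge6.8$\\
Jet correction of \cite{FNS} & (\ref{alljets}) & $\ge0.089$ & $\ge5.1$\\
Any scale-free selection of jets & (\ref{select}) & $\ge0.082$ & $\ge4.9$\\
Optimal mass $m_*$ & (\ref{lower}), (\ref{upper}) & 0.062--0.072 & 4.3--4.6\\
\hline
\end{tabular}
\end{center}
\caption{Widths at order $\as$ for $M=200$~GeV, $\sqrt s=300$~GeV, $\as=0.14$
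and the parton distributions given in the text, with all decay angles included.
The first six entries are lower bounds that count only part of the error. The
positron-only and pseudorapidity methods were intended for use with a $Q^2$
cut, and do better with one. The lower bound for the jet correction and the
upper bound for $m_*$ remain valid with the cut $y^*>3/8$.
\label{tab}}
\end{table}

\end{document}
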